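# Exact Solution and Universality Classes of the Entanglement Phase Transition in Holographic Pseudo Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve, at all times and for every brane tension, the AdS$_3$/BCFT$_2$ model in which a scalar field on the end-of-the-world brane drives an entanglement phase transition. The pseudo entropy of a half line is given by the inverse of one elliptic integral, and we prove that its continuation from Euclidean time is single valued. The transition has two universality classes, separated by a multicritical point at the tension $T_c\simeq0.652$. The growth rate vanishes with exponent $1/2$ below $T_c$, $3/4$ at $T_c$ and $1$ above it, and the critical growth changes from $\frac c3\log t$ to $\frac c6\log t$. We also find the scaling functions. The pseudo entropy is real only until a caustic forms. For weak deformations this takes a logarithmically long time, which reconciles the holographic growth rate with conformal perturbation theory.

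## 1 Introduction

After a global quench from a boundary state, the entanglement entropy of a half line grows linearly in time [1]. Post-selection onto a different boundary state suppresses this growth. The quantity that measures it is then the pseudo entropy [2], and its behavior resembles a measurement induced phase transition [3].

A holographic model of this effect was introduced in [4] and analyzed in [5]. It is an AdS/BCFT setup [6] with a massless scalar on the end-of-the-world (EOW) brane. The scalar differs by $\Delta\phi$ between the two edges of a strip of width $\beta/2$. For a tensionless brane, the main result of [5] is the late time behavior

$$
S_A\simeq\frac{c}{6a}\,t\quad(\Delta\phi<\Delta\phi_*),\qquad S_A\simeq\frac c3\log t\quad(\Delta\phi=\Delta\phi_*),\qquad S_A\ \text{finite}\quad(\Delta\phi>\Delta\phi_*).\tag{1.1}
$$

Here $2\pi a$ is the inverse temperature of the bulk black hole. The first two laws were obtained from a real geodesic located with the help of numerics.

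Three recent papers are close to ours. Kanda, Takayanagi and Wei [7] derived a similar transition from the Virasoro vacuum block. Their model has a brane with a corner [8] and no scalar, and their critical growth is $\frac c6\log t$. Maeda, Nakamura and Takayanagi [9] studied the tensionless model with an imaginary scalar. Their expansion of the static solution near the critical point is equivalent to the exponent $1/2$ below, at zero tension. Ding, Liu and Miao [10] constructed the static branes with tension in a study of the Casimir effect, and noted that positivity of the strip width can bound the scalar flux.

In this paper we solve the time evolution of the scalar model for every tension $-1<T<1$. Whenever the brane is connected, we find

$$
S_A(t)=\frac c6\log\frac\sigma\epsilon,\qquad \frac\beta4+it=\int_0^\sigma\frac{d\sigma'}{\sqrt{R(\sigma')}},\qquad R(\sigma)=\frac{4\big(T+\sqrt{1-\sigma^2/\xi^2}\,\big)}{1-T}-\frac{\sigma^2}{a^2}.\tag{1.2}
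$$

The lengths $a$ and $\xi$ are fixed by $\beta$ and $\Delta\phi$, and $\epsilon$ is the UV cutoff. For $\Delta\phi\le\Delta\phi_*$ and $t\ge0$, we prove that (1.2) has exactly one solution in the first quadrant of the $\sigma$ plane, and that this solution continues the Euclidean minimal geodesic.

Below the critical point, $\operatorname{Re}S_A\simeq ct/6a$ with $1/a\propto(\Delta\phi_*-\Delta\phi)^\nu$. The exponent and the remaining late time laws for $\operatorname{Re}S_A$ are

| Tension | $\nu$ | $\Delta\phi\uparrow\Delta\phi_*$ | $\Delta\phi>\Delta\phi_*$ |
|---|---|---|---|
| $-1<T<0$ | $1/2$ | $\frac c3\log t$ | periodic (for $\Delta\phi\le\Delta\phi_{\max}$) |
| $0\le T<T_c$ | $1/2$ | $\frac c3\log t$ | $\frac c6\log t$ |
| $T=T_c$ | $3/4$ | $\frac c6\log t$ | $\frac c6\log t$ |
| $T_c<T<1$ | $1$ | $\frac c6\log t$ | $\frac c6\log t$ |

The multicritical tension is $T_c=2m_c-1\simeq0.652$, where $m_c$ solves $2\mathsf E(m)=\mathsf K(m)$ for the complete elliptic integrals. The coefficients $c/3$ and $c/6$, which distinguished the models of [5] and [7], therefore both occur in a single model.

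At $T=0$ our solution confirms the first two laws in (1.1) for the real part, and it corrects [5] in three respects. The continued geodesic becomes complex at a finite time, so it is not the real geodesic used there. The third phase grows logarithmically, and a bounded phase requires negative tension. Finally, the correction of order $\Delta\phi^2$ at fixed time vanishes both in gravity and in the CFT, which removes the mismatch left open in [5].

In section 2 we set up the model and reduce the geodesic problem to a first order equation. In section 3 we determine the phase diagram and the exponents. In section 4 we construct the analytic continuation and derive the late time laws and scaling functions. In section 5 we compare with conformal perturbation theory, and in section 6 we conclude. Appendix A treats self-intersections of the brane.

## 2 End-of-the-world brane with tension and a localized scalar

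### 2.1 Setup

We consider the transition matrix

$$
\mathcal T\propto e^{-(\beta/4+\tau)H}\,|B(-\Delta\phi/2)\rangle\langle B(\Delta\phi/2)|\,e^{-(\beta/4-\tau)H}\tag{2.1}
$$

on the infinite line, with $\tau=it$. The subsystem $A$ is the half line $x>0$, and $S_A=-\operatorname{Tr}\mathcal T_A\log\mathcal T_A$. The bulk is Einstein gravity with unit AdS radius and $c=3/2G_N$. The brane $Q$ has the action

$$
I_Q=-\frac1{8\pi G_N}\int_Q\sqrt h\,\big(K-T-(\partial\phi)^2\big),\tag{2.2}
$$

which gives the Neumann condition

$$
K_{ab}-Kh_{ab}=2\partial_a\phi\,\partial_b\phi-\big(T+(\partial\phi)^2\big)h_{ab}.\tag{2.3}
$$

We use the standard semiclassical rules, and all our results are statements about them.

1. The bulk is the smooth, real, $x$-independent Euclidean solution with the least action per unit length.
2. For real $\tau$, $S_A=\frac c6\ell$, where $\ell$ is the length of the shortest geodesic from $\partial A$ to $Q$ [2, 6, 11]. We write $\ell=\log(\sigma/\epsilon)$.
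3. The real time answer is the analytic continuation of this function, as in [7, 12, 13]. We continue through the half strip $-\beta/4<\operatorname{Re}\tau<0$ and then let $\tau\to it$.

The other half strip gives the complex conjugate. The authors of [7] average the two results, which leaves $\operatorname{Re}S_A$.

The bulk metric is

$$
ds^2=\frac1{z^2}\Big(f\,d\tau^2+\frac{dz^2}f+dx^2\Big),\qquad f=1-\frac{z^2}{a^2},\tag{2.4}
$$

where $a^{-2}$ is a real constant. Positive values give BTZ and zero gives Poincaré AdS. Negative values give the covering space of thermal AdS, which has a singular axis at $z=\infty$.

The action per unit length is the open channel energy. Integrating the holographic stress tensor across the strip gives

$$
\mathcal E=-\frac{c\,\beta}{48\pi a^2}.\tag{2.5}
$$

Hence the solution with the largest $a^{-2}$ dominates.

### 2.2 Brane profile

The brane traces a curve in the slice $x=0$. Let $s$ be its proper length, and let $n$ be the unit normal pointing into the bulk region. Its two principal curvatures are described by

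$$
\kappa=n\cdot\nabla\log(1/z)=-K^x{}_x,\qquad k=K_{ss}.
$$

The scalar equation $\partial_s(z^{-1}\partial_s\phi)=0$ gives $(\partial_s\phi)^2=qz^2$ with a constant $q\ge0$. The two components of (2.3), together with the identity $|\nabla\log z|^2=f$, then give

$$
\kappa=qz^2-T,\qquad k=qz^2+T,\qquad(\partial_s\log z)^2=f-\kappa^2.\tag{2.6}
$$

For $q>0$ we introduce

$$
\xi=\frac1{\sqrt{q(1-T)}},\qquad b=(1-T)\xi,\qquad w=\frac zb,\qquad\gamma=\frac{1+T}{1-T},\qquad\mu^2=\frac{\xi^2}{a^2}.\tag{2.7}
$$

In these variables

$$
1+\kappa=(1-T)(1+w^2),\qquad1-k=(1-T)(1-w^2),\qquad f-\kappa^2=(1-T)^2Y^2,\tag{2.8}
$$

where

$$
Y^2=(1+w^2)(\gamma-w^2)-\mu^2w^2=(w_0^2-w^2)(w_1^2+w^2).\tag{2.9}
$$

The positive numbers $w_0$ and $w_1$ obey $w_0^2w_1^2=\gamma$ and $(w_0^2+1)(w_1^2-1)=\mu^2$.

The brane leaves the boundary at $\tau=-\beta/4$, reaches its tip at $w=w_0$, and returns symmetrically. On the first half, $ds=dw/[(1-T)wY]$ and $\partial_s\phi=\sqrt{1-T}\,w$. Therefore

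$$
\Delta\phi=\frac2{\sqrt{1-T}}\int_0^{w_0}\frac{dw}Y.\tag{2.10}
$$

### 2.3 Geodesics orthogonal to the brane

We follow the geodesic that leaves the brane along $n$ from a point with coordinate $z$. The slice $x=0$ is locally a hyperbolic plane, on which $r=1/z$ satisfies $\nabla_i\nabla_jr=r\,g_{ij}$. At distance $\rho$ along the geodesic we thus have $r=(\cosh\rho+\kappa\sinh\rho)/z$. Setting $r=1/\epsilon$ gives

$$
\sigma=\frac{2z}{1+\kappa}=\frac{2\xi w}{1+w^2}.\tag{2.11}
$$

Two such geodesics that start a distance $ds$ apart are later separated by $(\cosh\rho-k\sinh\rho)\,ds$. At the cutoff this separation equals $d\tau/\epsilon$, so the boundary end point moves by

$$
d\tau=\frac{z(1-k)}{1+\kappa}\,ds.\tag{2.12}
$$

Let $u=\beta/4+\tau$ be the distance of this end point from the edge of the strip. Then

$$
u(w)=\xi\int_0^w\frac{1-v^2}{1+v^2}\,\frac{dv}{Y(v)}.\tag{2.13}
$$

The geodesic from the tip ends at $\tau=0$ by symmetry. This fixes the width of the strip:

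$$
\frac\beta4=\xi U,\qquad U=\int_0^{w_0}\frac{1-w^2}{1+w^2}\,\frac{dw}Y.\tag{2.14}
$$

In appendix A we show that the brane is free of self-intersections exactly when $U>0$.

From (2.6) we have $k=z\,d\kappa/dz-\kappa$. Combining this with (2.11) and (2.12) gives $\partial_\tau\sigma=2\sqrt{f-\kappa^2}/(1+\kappa)$, or

$$
(\partial_\tau\sigma)^2+\frac{\sigma^2}{a^2}=4\,\frac{1-\kappa}{1+\kappa}.\tag{2.15}
$$

The relation between $k$ and $\kappa$ is the Codazzi equation, so (2.15) holds for any $x$-independent brane matter. For $\kappa=0$ it gives $\sigma=2a\sin(u/a)$, which is the result of [7].

For the scalar, $(1-w^2)/(1+w^2)=\sqrt{1-\sigma^2/\xi^2}$ when $w\le1$. Equation (2.15) then becomes $(\partial_\tau\sigma)^2=R(\sigma)$, with $R$ as in (1.2).

## 3 Phase diagram and critical exponents

### 3.1 Two identities

We label the connected solutions by $m=w_0^2/(w_0^2+w_1^2)\in(0,1)$. Equations (2.9) and (2.10) give

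$$
\mu^2=\gamma-1+\sqrt\gamma\,\frac{1-2m}{\sqrt{m(1-m)}},\qquad\Delta\phi=\frac{2\,[m(1-m)]^{1/4}\,\mathsf K(m)}{(1-T^2)^{1/4}}.\tag{3.1}
$$

Their derivatives are

$$
\frac{d\mu^2}{dm}=-\frac{\sqrt\gamma}{2[m(1-m)]^{3/2}},\qquad\frac{d\Delta\phi}{dm}=\Delta\phi\,\frac{2\mathsf E-\mathsf K}{4m(1-m)\mathsf K}.\tag{3.2}
$$

Thus $\mu^2$ decreases from $+\infty$ to $-\infty$ and vanishes at

$$
m_P=\frac{1+T}2.
$$

The function $2\mathsf E-\mathsf K$ has a strictly negative derivative and one zero, $m_c\simeq0.826$. Hence $\Delta\phi$ increases for $m<m_c$ and decreases for $m>m_c$. Its maximum is $\Delta\phi_{\max}\simeq2.858\,(1-T^2)^{-1/4}$.

The second identity relates the width to $\Delta\phi$. We write $U$ and the integral in (2.10) as one quarter of contour integrals around the cut $[-w_0,w_0]$, so that we may differentiate under the integral sign. From (2.9),

$$
\big(1+2\mu^2\partial_{\mu^2}\big)\frac{1-w^2}{(1+w^2)Y}+2(1+\gamma)\,\partial_{\mu^2}\frac1Y=\frac{(1-w^2)(\gamma-w^2)+(1+\gamma)w^2}{Y^3}=\frac d{dw}\frac wY.
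$$

The total derivative integrates to zero. Since $1+\gamma=2/(1-T)$, we obtain

$$
U+2\mu^2\frac{dU}{d\mu^2}=-\frac2{\sqrt{1-T}}\,\frac{d\Delta\phi}{d\mu^2}.\tag{3.3}
$$

In terms of $\Theta=|\mu|U=\beta/4|a|$, this reads

$$
d\Theta=-\frac{\operatorname{sgn}(\mu^2)}{|\mu|\sqrt{1-T}}\,d\Delta\phi.\tag{3.4}
$$

### 3.2 The BTZ phase and its end point

The BTZ solutions have $0<m<m_P$. As $m\to0$ we have $\Delta\phi\to0$ and $\Theta\to\pi/2$, which is the undeformed quench. As $m\to m_P$ we have $\Theta\to0$, because $U$ stays finite. By (3.4), $\Theta$ decreases for $m<m_c$ and increases for $m>m_c$.

The outcome depends on whether $m_P$ is smaller or larger than $m_c$. The two are equal at $T_c=2m_c-1$. We write $\delta=\Delta\phi_*-\Delta\phi$.

**The case $T<T_c$.** On the whole interval $(0,m_P)$, $\Delta\phi$ increases and $\Theta$ is positive. There is exactly one BTZ solution for each $\Delta\phi$ below

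$$
\Delta\phi_*=\sqrt2\,\mathsf K\Big(\frac{1+T}2\Big),\tag{3.5}
$$

and none above. The end point is a connected brane in Poincaré AdS. There (3.2) and (3.3) give

$$
U=\sqrt{\tfrac{1-T}2}\,(2\mathsf E-\mathsf K),\qquad\delta\simeq\frac{1-T}{2\sqrt2}\,(2\mathsf E-\mathsf K)\,\mu^2,
$$

with the elliptic integrals evaluated at $m_P$. Hence $\xi$ stays finite, and

$$
\Big(\frac\beta{4a}\Big)^2\simeq\sqrt2\,(2\mathsf E-\mathsf K)\,\delta,\qquad\nu=\frac12.\tag{3.6}
$$

**The case $T=T_c$.** Uniqueness and (3.5) still hold. Now $d\Delta\phi/dm$ has a simple zero at the end point, so $\delta\propto\mu^4$. Integrating (3.4) gives $\Theta\propto\mu^3$. At fixed $\beta$,

$$
a\propto\delta^{-3/4},\qquad\xi=\mu a\propto\delta^{-1/2},\qquad\nu=\frac34.\tag{3.7}
$$

**The case $T>T_c$.** On $(m_c,m_P)$, $\Theta$ increases to zero, so it is negative there. It therefore has exactly one zero $m_*$ in $(0,m_c)$, and the solutions with $m_*\le m<m_P$ self-intersect. Again there is exactly one admissible BTZ solution for each $\Delta\phi$ below $\Delta\phi_*=\Delta\phi(m_*)$, and none above. This time $\mu_*=\mu(m_*)$ is positive, and (3.4) gives

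$$
\frac\beta{4a}\simeq\frac\delta{\mu_*\sqrt{1-T}},\qquad\xi\simeq\mu_*a,\qquad\nu=1.\tag{3.8}
$$

The two classes have a simple geometric origin. For $T<T_c$ the brane keeps a size of order $\beta$ at the transition. For $T>T_c$ it swells to a diverging size while staying attached to the strip through a narrow neck. In Poincaré AdS, (2.6) is the equation of Euler's elastica, and $T_c$ is the tension at which this curve closes into a figure eight.

The limit $T\to1$ gives an elementary check. At fixed $w_0$ we have $Y^2\simeq\gamma(1-w^2/w_0^2)$ and $\mu^2\simeq\gamma(1+w_0^{-2})$. The integrals (2.10) and (2.14) then give

$$
\Delta\phi=\frac{\pi w_0}{\sqrt2},\qquad\frac\beta{2\pi a}=2-\sqrt{1+\frac{2\Delta\phi^2}{\pi^2}}.
$$

The right hand side of the second equation vanishes linearly at $\Delta\phi_*=\pi\sqrt{3/2}$, in agreement with (3.8).

### 3.3 Beyond the critical point

By (2.5), the BTZ solution dominates whenever it exists. For $\Delta\phi>\Delta\phi_*$ we must also consider branes that do not return to the boundary. By (2.6), these need $q=0$ and $a^{-2}\le0$. For $a^{-2}<0$ they run into the singular axis. For $a^{-2}=0$ they are two planes, which are disjoint exactly when $T\ge0$.

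For $T\ge0$, the two planes have $\mathcal E=0$ and dominate all solutions with $a^{-2}<0$. Below the transition $\mathcal E\propto-\delta^{2\nu}$. The transition is therefore first order for $0\le T<T_c$ and continuous for $T\ge T_c$.

For $T<0$, only the connected branes with $m>m_P$ remain. These have positive energy, as found in [10]. For $\Delta\phi_*<\Delta\phi<\Delta\phi_{\max}$ there are two of them, one on each side of $m_c$. Integrating (3.4) down from $\Delta\phi_{\max}$ shows that the branch with smaller $|\mu|$ has smaller $\Theta$, and hence lower energy. This is the branch $m<m_c$. It joins the BTZ phase analytically, and (3.6) also holds for $\delta<0$.

For $T<0$ and $\Delta\phi>\Delta\phi_{\max}$ the model has no smooth real solution, and we make no statement about that range.

## 4 Holographic pseudo entropy at all times

### 4.1 Euclidean time

Let the brane be connected and take $-\beta/4<\tau<0$. By the reflection symmetries, the shortest geodesic lies in the slice $x=0$ and ends on the first half of the brane. It meets the brane orthogonally, so its end point solves $u(w)=\beta/4+\tau$.

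The function (2.13) increases for $0<w<\min(1,w_0)$. If $w_0>1$, it decreases on $[1,w_0]$ to the value $\beta/4$, so this interval contains no solution. The end point is therefore unique and has $w<\min(1,w_0)$. This proves (1.2) for real $\tau$, with $it$ replaced by $\tau$.

### 4.2 Continuation to real time

We now show that this function has no branch point in the half strip. Let $\mathbb D$ be the quarter disk $|w|<1$, $0<\arg w<\pi/2$. The Joukowski map (2.11) sends $\mathbb D$ conformally onto the first quadrant of the $\sigma$ plane. Hence $\Lambda=\log(\sigma/\xi)$ ranges over the strip

$$
\mathcal B=\{0<\operatorname{Im}\Lambda<\pi/2\}.
$$

From (2.11) and (2.13),

$$
\frac{du}{d\Lambda}=\frac\xi p,\qquad p^2=\frac{Y^2}{w^2}=\frac\gamma{w^2}-w^2+\gamma-1-\mu^2.\tag{4.1}
$$

**Injectivity.** In $\mathbb D$, both $\gamma/w^2$ and $-w^2$ have negative imaginary part. The branch of $p$ that is positive on the Euclidean segment therefore satisfies

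$$
-\frac\pi2<\arg p<0,\qquad0<\arg\frac{du}{d\Lambda}<\frac\pi2.\tag{4.2}
$$

Since $\mathcal B$ is convex, the quotient $[u(\Lambda_2)-u(\Lambda_1)]/(\Lambda_2-\Lambda_1)$ is an average of $du/d\Lambda$ along a segment. It has positive real part and cannot vanish. So $u$ is injective on $\mathcal B$. This is the Noshiro–Warschawski argument [14].

**The lower edge of $\mathcal B$.** Here $w$ runs from $0$ to $1$ and then along the unit circle to $i$. At first $u$ moves along the real axis to $\beta/4$.

If $w_0<1$, it arrives at $\beta/4$ when $w=w_0$. For $w_0<w<1$ we have $p=-i|p|$, so $u$ then moves vertically to $\beta/4+it_c$, where

$$
t_c=\xi\int_{w_0}^1\frac{1-w^2}{1+w^2}\,\frac{dw}{\sqrt{(w^2-w_0^2)(w_1^2+w^2)}}.\tag{4.3}
$$

If $w_0\ge1$, then $u$ stays real up to $u(1)\ge\beta/4$, and we set $t_c=0$.

On the circular arc $\operatorname{Im}p^2<0$, so $\operatorname{Re}u$ strictly increases. In both cases the rest of the lower edge is mapped into $\operatorname{Re}u>\beta/4$.

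**The upper edge of $\mathcal B$.** Here $w=iv$ with $0<v<1$, and

$$
p^2=-\frac{(w_0^2+v^2)(w_1^2-v^2)}{v^2}.
$$

For $v<w_1$, $u$ moves up the imaginary axis. If $a^{-2}\ge0$, then $w_1\ge1$ and this covers the whole edge. In that case we set $t_1=\infty$. If $a^{-2}<0$, then $w_1<1$ and $u$ reaches $it_1$, where

$$
t_1=\xi\int_0^{w_1}\frac{1+v^2}{1-v^2}\,\frac{dv}{\sqrt{(w_0^2+v^2)(w_1^2-v^2)}}.\tag{4.4}
$$

After that $p$ is positive, and $u$ moves to the right along the line $\operatorname{Im}u=t_1$.

**The two ends of $\mathcal B$.** As $\operatorname{Re}\Lambda\to-\infty$, $u\to0$. As $\operatorname{Re}\Lambda\to+\infty$, we have $w\to i$ and $p^2\to-\mu^2$, so $|du/d\Lambda|$ is bounded below. With (4.2), this gives $\operatorname{Re}u+\operatorname{Im}u\to\infty$ uniformly across the strip.

**The image.** Consider the connected set

$$
\Sigma=\{0<\operatorname{Re}u\le\beta/4,\ \ 0<\operatorname{Im}u<t_1\}\setminus\{\beta/4+it:\ t\le t_c\}.
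$$

By the three preceding paragraphs, $\Sigma$ does not meet the boundary of the open set $u(\mathcal B)$. It does meet $u(\mathcal B)$ just above the real axis. Hence $\Sigma\subset u(\mathcal B)$.

The inverse function $\Lambda(u)$ is thus holomorphic on $\Sigma$. Since $u$ is injective along the edges too, the inverse extends continuously to the Euclidean segment and to the segment $t\le t_c$. On the Euclidean segment it equals the result of section 4.1, so it is the required continuation. This establishes (1.2) for $0\le t<t_1$, with a unique root in the closed first quadrant. For $a^{-2}\ge0$ this covers all times.

### 4.3 The caustic

From (4.1),

$$
\partial_tS_A=\frac{c}{6\xi}\,ip.\tag{4.5}
$$

For $0<t<t_c$, the right hand side is positive and the geodesic is real. For $t_c<t<t_1$, (4.2) places it in the open first quadrant. We conclude that:

- $\operatorname{Re}S_A$ strictly increases for $0<t<t_1$.
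- $\operatorname{Im}S_A$ vanishes for $t\le t_c$. It then strictly increases, and stays below $\pi c/12$ for $t<t_1$.

A real period exists exactly when $w_0<1$, that is, when $\mu^2>4T/(1-T)$. It ends at $w=1$, where $k=1$. By (2.12), neighboring geodesics then focus on the asymptotic boundary and form a caustic.

At this point $du/dw$ has a simple zero while $dp/dw\ne0$. So $S_A$ contains a term proportional to $(t_c-t)^{3/2}$, and $\operatorname{Im}S_A\propto(t-t_c)^{3/2}$ just after $t_c$.

### 4.4 Late time behavior in each phase

**BTZ phase.** As $t\to\infty$ we have $\sigma\to\infty$, where $R^{-1/2}=ia/\sigma+O(\sigma^{-2})$. Therefore $u=ia\log(\sigma/i\sigma_\infty)+O(1/\sigma)$. The constant $\sigma_\infty$ is positive, because $u$ is imaginary on the imaginary $\sigma$ axis. Explicitly,

$$
\log\sigma_\infty=\lim_{y\to\infty}\Big[\log y-\frac1a\int_0^y\frac{dy'}{\sqrt{R(iy')}}\Big].
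$$

Setting $u=\beta/4+it$, we obtain

$$
S_A=\frac{c}{6a}\,t+\frac c6\log\frac{\sigma_\infty}\epsilon+\frac{i\pi c}{12}\Big(1-\frac\beta{2\pi a}\Big)+O(e^{-t/a}).\tag{4.6}
$$

**Critical point for $T<T_c$.** Here $a=\infty$ and $R=-4i\sigma/b+O(1)$. Then $u=i\sqrt{-ib\sigma}+O(1)$, which gives

$$
S_A=\frac c6\log\frac{t^2}{b\,\epsilon}+\frac{i\pi c}{12}+O(1/t),\qquad b=\frac{\beta\sqrt{2(1-T)}}{4(2\mathsf E-\mathsf K)}.\tag{4.7}
$$

The elliptic integrals are again evaluated at $m_P$.

**Critical point for $T\ge T_c$, and the disconnected phase.** As $\delta\to0$, both $a$ and $\xi$ diverge by (3.7) and (3.8), so $R\to4\gamma$. The two planes have $\kappa=-T$ and $a=\infty$, and (2.15) gives the same value for them. In both cases $\sigma=2\sqrt\gamma\,u$, and

$$
S_A=\frac c6\log\frac{\beta/2+2it}\epsilon+\frac c{12}\log\gamma.\tag{4.8}
$$

This is the known form of the pseudo entropy next to a flat boundary [7, 12]. Its real part grows as $\frac c6\log t$.

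**Connected phase with $T<0$ and $\Delta\phi>\Delta\phi_*$.** Now $t_1$ is finite. We have $\operatorname{Im}\Lambda=0$ on the line $\operatorname{Im}u=0$ and $\operatorname{Im}\Lambda=\pi/2$ on the line $\operatorname{Im}u=t_1$. Schwarz reflection in these two lines continues $\Lambda$ to the whole half strip and gives

$$
S_A(t+2t_1)=S_A(t)+\frac{i\pi c}6.\tag{4.9}
$$

The real part is periodic, with its maximum at $t=t_1$.

### 4.5 Scaling functions

Near the transition, $|a|\gg\beta$. For $\beta\ll t<t_1$ we may then drop the term $\beta/4$ on the left of the integral in (1.2). To see this, follow the horizontal segment from $u=it$ to $u=\beta/4+it$. At its left end $\sigma=iy$, where

$$
t=\int_0^y dy'\,\bigg[\frac{4\big(T+\sqrt{1+y'^2/\xi^2}\,\big)}{1-T}+\frac{y'^2}{a^2}\bigg]^{-1/2}.\tag{4.10}
$$

By (4.2), $|\sigma|$ increases along the segment, so

$$
|\partial_u\Lambda|^2=\frac{|R|}{|\sigma|^2}\le\frac8{(1-T)y^2}+\frac4{by}+\frac1{|a|^2}.
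$$

In this limit $y/\beta\to\infty$, and $b/\beta$ is bounded below. The change of $\Lambda$ along the segment therefore tends to zero, and

$$
S_A=\frac c6\log\frac{y(t)}\epsilon+\frac{i\pi c}{12}+o(1).\tag{4.11}
$$

For $T<T_c$, we hold $t/|a|$ fixed while $\xi$ stays finite. The bracket in (4.10) reduces to $4y'/b+y'^2/a^2$, which gives

$$
\operatorname{Re}S_A\simeq\frac c3\log\Big(\frac{2a}{\sqrt{b\epsilon}}\sinh\frac t{2a}\Big).\tag{4.12}
$$

The dependence on time is the same for all $T<T_c$. It coincides with that of the timelike entanglement entropy [15] at temperature $1/2\pi a$. For $T<0$ and $\delta<0$, the same formula holds with $a\to i|a|$, and $t_1\simeq\pi|a|$.

For $T>T_c$ we have $\xi\simeq\mu_*a$. Then $y=a\,\mathcal F(t/a)$, where

$$
X=\int_0^{\mathcal F(X)}dv\,\bigg[\frac{4\big(T+\sqrt{1+v^2/\mu_*^2}\,\big)}{1-T}+v^2\bigg]^{-1/2}.\tag{4.13}
$$

This function behaves as $2\sqrt\gamma\,X$ for small $X$ and grows as $e^X$ for large $X$. It interpolates between (4.8) and (4.6).

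For $T=T_c$ there is a hierarchy $\beta\ll\xi\ll a$. Equation (4.10) gives $y\simeq2\sqrt\gamma\,t$ for $t\ll\xi$, and it gives (4.12) for $t\gg\xi$. The pseudo entropy thus passes through three regimes, growing as $\frac c6\log t$, then as $\frac c3\log t$, and finally linearly.

### 4.6 Comparison with the real geodesic

In [5] the length was maximized over real end points on the Lorentzian brane, which was extended beyond the original coordinate patch. At late times that end point approaches $\kappa=+1$. The end point found here approaches $w=i$, where $\kappa=-1$. The two geodesics have the same leading growth, but they are different saddles.

The critical point at $T=0$ shows directly that the maximization does not continue the Euclidean answer. There $w_0=1$ and $\xi=z_0$, where $z_0$ is the position of the tip, so the shortest geodesic at $\tau=0$ has $\sigma=z_0$.

The Lorentzian brane of [5] behaves as $z\simeq|t'|+\alpha z_0$ at large $|t'|$, with $\alpha=\sqrt\pi\,\Gamma(3/4)/\Gamma(1/4)\simeq0.599$. A geodesic from the boundary point at $t=0$ to this brane has $\sigma=(z^2-t'^2)/z$, which tends to $2\alpha z_0>z_0$. The maximum therefore exceeds the Euclidean value already at $t=0$.

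## 5 Comparison with conformal perturbation theory

The slope in (4.6) is corrected at second order in the deformation. Indeed, for large $\mu$ we have $\Delta\phi\simeq\pi/(\mu\sqrt{1-T})$, and (3.4) gives $\beta/2\pi a\simeq1-\Delta\phi^2/\pi^2$.

One might expect to see this correction in perturbation theory. However, the CFT calculation in [5] gave no correction for even Rényi index, and a correction of the opposite sign for odd index. We now show that the second order term at fixed time vanishes on both sides.

### 5.1 Gravity side

At fixed $t$ and small $\Delta\phi$, we expand

$$
R=4\gamma-\Omega_0^2\sigma^2-\eta\,\sigma^4+O(\xi^{-6}),\qquad\Omega_0^2=\frac1{a^2}+\frac2{(1-T)\xi^2},\qquad\eta=\frac1{2(1-T)\xi^4}.
$$

Through order $\Delta\phi^2$, the equation $(\partial_\tau\sigma)^2=R$ describes a harmonic oscillator. Its frequency must be $\Omega=2\pi/\beta$, because $\sigma$ vanishes at $\tau=\pm\beta/4$. So $\sigma$ receives no correction at this order.

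At the next order we insert $\sigma=(2\sqrt\gamma/\Omega)(C+d_1C^3)$ with $C=\cos\Omega\tau$. The $C^2$ terms fix $\Omega_0$, and the $C^4$ terms give $d_1=\eta\gamma/\Omega^4$. Using $\xi\Omega\simeq\mu$, we find

$$
S_A=\frac c6\log\Big(\frac{\beta\sqrt\gamma}{\pi\epsilon}\cosh\frac{2\pi t}\beta\Big)+\frac{c\,(1+T)}{12}\Big(\frac{\Delta\phi}\pi\Big)^4\cosh^2\frac{2\pi t}\beta+O(\Delta\phi^6).\tag{5.1}
$$

The expansion breaks down at the caustic. In the same limit, (4.3) gives

$$
t_c\simeq a\log\frac1{w_0}\simeq\frac\beta{2\pi}\log\frac\pi{\sqrt{1+T}\,\Delta\phi}.\tag{5.2}
$$

The shifted slope appears only after this time. The limits $t\to\infty$ and $\Delta\phi\to0$ do not commute.

### 5.2 CFT side

We deform the boundary of any BCFT by $\lambda\int O$, where $O$ is a boundary primary of dimension one. We map the strip to the unit disk with the entangling point at the center, so that a boundary point $x$ is sent to $e^{i\varphi(x)}$. Taking the $n$-th root maps the $n$-fold replica manifold to a disk as well.

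The one point function of $O$ vanishes. The two point function between sheets that are $j$ steps apart is

$$
G_j(x,x')=\frac{|\partial_x\varphi\,\partial_{x'}\varphi|}{4n^2\sin^2\dfrac{\varphi(x)-\varphi(x')+2\pi j}{2n}}.\tag{5.3}
$$

For every $n$ we have the identity

$$
\sum_{j=0}^{n-1}\frac1{\sin^2(\chi+\pi j/n)}=\frac{n^2}{\sin^2n\chi}.
$$

Hence $\sum_jG_j$ equals the two point function on a single sheet, point by point. The terms of order $\lambda^2$ cancel in $\log Z_n-n\log Z_1$ before any integration, and this remains true after continuing $\tau\to it$.

No pseudo Rényi entropy is therefore corrected at order $\lambda^2$, in agreement with (5.1). The same identity applies to the defect version treated in appendix C of [5]. The nonzero result found there for odd $n$ comes from using $|1+e^{i\varphi}|$ in place of the distance $|1-e^{i\varphi}|$ in the sum over sheets.

This check separates the scalar model from the vacuum block formula $\sigma=2a\sin(u/a)$ of [7]. That formula changes at fixed $t$ as soon as $a$ does, so it cannot describe a marginal deformation.

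## 6 Conclusions and discussions

We have obtained the holographic pseudo entropy of the brane scalar model for all times and all tensions. The transition found in [4, 5] is one point on a critical line with $\nu=1/2$ and critical growth $\frac c3\log t$. This line ends at a multicritical point with $\nu=3/4$. Beyond it lies a second class with $\nu=1$ and critical growth $\frac c6\log t$. The third phase is periodic for negative tension and logarithmic otherwise.

For every $\Delta\phi>0$ that we have treated, the continued pseudo entropy eventually becomes complex. It was suggested in [5], on the basis of a real answer, that the reduced transition matrix might be similar to a density matrix. Our result removes that evidence for $t>t_c$.

Several questions remain. We have used the usual rule that the real time saddle is the continuation of the dominant Euclidean one, and we have not derived this rule from the path integral at finite $c$. The pseudo Rényi entropies at finite $\Delta\phi$ require backreacted replica geometries, which we have not constructed. In higher dimensions the area is not a local function of the end point on the brane, so the argument of section 4.2 does not apply directly.

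## Appendix A Self-intersections of the brane

We write the first half of the brane as $\tau=-\theta(z)$, and let $z_0=bw_0$ be the position of the tip. From (2.6) and the definition of $\kappa$,

$$
\frac{d\theta}{dz}=-\frac\kappa{f\sqrt{f-\kappa^2}},\qquad\theta(0)=\xi U.\tag{A.1}
$$

The tip lies on the axis of reflection. It is at $\theta=0$ if $\kappa(z_0)>0$, and at $\theta=\pi a$, on the far side of the horizon, if $\kappa(z_0)<0$. If $\kappa(z_0)=0$, it is the horizon itself, approached along $\theta=\pi a/2$. Since $z$ is monotonic on each half, the brane intersects itself exactly when this half meets the axis away from the tip.

For $T\le0$ we have $\kappa>0$, so $\theta$ decreases monotonically from $\xi U$ to zero. Thus $U>0$. In the BTZ case, (3.4) also gives $\xi U<\pi a/2$. The brane does not intersect itself.

For $T>0$, $\kappa$ starts negative and increases with $z$. If $\kappa(z_0)\le0$, then $\theta$ increases monotonically from $\xi U$ to its value at the tip. Otherwise $\theta$ increases until $\kappa=0$ and then decreases to zero.

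In the latter case we must check that $\theta$ does not reach $\pi a$ in the BTZ geometry. On the decreasing stretch $0\le\kappa\le\kappa(z_0)z/z_0$, and $|d\theta/dz|$ increases with $\kappa$. The upper bound on $\kappa$ describes a geodesic, half of which subtends less than $\pi a/2$. Hence $\theta<\pi a/2$.

In every case, the first half of the brane avoids the axis exactly when $U>0$.

## References

[1] P. Calabrese and J. Cardy, arXiv:cond-mat/0503393; T. Hartman and J. Maldacena, arXiv:1303.1080.

[2] Y. Nakata, T. Takayanagi, Y. Taki, K. Tamaoka and Z. Wei, *Holographic Pseudo Entropy*, arXiv:2005.13801.

[3] B. Skinner, J. Ruhman and A. Nahum, arXiv:1808.05953; Y. Li, X. Chen and M. P. A. Fisher, arXiv:1808.06134.

[4] H. Kanda, M. Sato, Y. Suzuki, T. Takayanagi and Z. Wei, *AdS/BCFT with Brane-Localized Scalar Field*, arXiv:2302.03895.

[5] H. Kanda, T. Kawamoto, Y. Suzuki, T. Takayanagi, K. Tasuki and Z. Wei, *Entanglement Phase Transition in Holographic Pseudo Entropy*, arXiv:2311.13201.

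[6] T. Takayanagi, arXiv:1105.5165; M. Fujita, T. Takayanagi and E. Tonni, arXiv:1108.5152.

[7] H. Kanda, T. Takayanagi and Z. Wei, *CFT derivation of entanglement phase transition in pseudo entropy*, arXiv:2602.22994.

[8] M. Miyaji and C. Murdia, *Holographic BCFT with a Defect on the End-of-the-World Brane*, arXiv:2208.13783.

[9] R. Maeda, N. Nakamura and T. Takayanagi, *Holographic Dual of PT-Symmetric BCFT*, arXiv:2606.18629.

[10] B.-J. Ding, H.-C. Liu and R.-X. Miao, *Holographic Casimir Effect for Mixed Boundary Conditions and non-CFTs*, arXiv:2609.14296.

[11] S. Ryu and T. Takayanagi, arXiv:hep-th/0603001.

[12] M. Miyaji, arXiv:2109.03830; I. Akal, T. Kawamoto, S.-M. Ruan, T. Takayanagi and Z. Wei, arXiv:2112.08433.

[13] M. P. Heller, F. Ori and A. Serantes, arXiv:2408.15752 and arXiv:2507.17847; F. Ori and P.-X. Hao, arXiv:2609.21370.

[14] P. L. Duren, *Univalent Functions*, Springer (1983), chapter 2.

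[15] K. Doi, J. Harper, A. Mollabashi, T. Takayanagi and Y. Taki, *Timelike entanglement entropy*, arXiv:2302.11695.
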